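\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inj}{inj}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{lem}{{\sc Lemma}}[section]
\newtheorem{defn}[lem]{{\sc Definition}}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title[Scarring and $L^\infty$ bounds via Green's formula]
{Eigenfunction scarring and $L^\infty$ bounds via Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galkowski and Toth proved that Laplace eigenfunctions cannot have maximal
$L^\infty$ growth if their defect measures, restricted to the flow out of any
point, are supported in a set of $n$-dimensional measure zero. We give a short
proof by Green's formula and integration by parts. It uses no wave group,
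stationary phase, propagation estimate or covering argument. The same proof gives
Galkowski's quantitative refinement for eigenfunctions, with the optimal constant.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth closed Riemannian manifold of dimension $n\geq 2$,
and $\{u_{\lambda_j}\}$ is a sequence satisfying
\begin{equation}\label{e:eig}
-\Delta_g u_{\lambda_j}=\lambda_j^2u_{\lambda_j},\qquad
\|u_{\lambda_j}\|_{L^2}=1,\qquad \lambda_j\to\infty .
\end{equation}
The classical estimate \cite{Lev,Ava,Hor}
\begin{equation}\label{e:sup}
\|u_{\lambda_j}\|_{L^\infty}=O\big(\lambda_j^{\frac{n-1}{2}}\big)
\end{equation}
is attained by zonal harmonics on the round sphere. Galkowski and Toth \cite{GT}
showed that it can be improved under hypotheses on the distribution of the
sequence in phase space. The purpose of this note is to give a simpler proof of
their theorem.

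A probability measure $\mu$ on $S^*M$ is a \emph{defect measure} of the sequence
if, along some subsequence,
\begin{equation}\label{e:defect}
\langle Au_{\lambda_j},u_{\lambda_j}\rangle\to\int_{S^*M}\sigma(A)\,d\mu
\end{equation}
for every classical pseudodifferential operator $A$ of order zero, where
$\sigma(A)$ is the principal symbol. Every subsequence has a further subsequence
along which \eqref{e:defect} holds for some $\mu$; see \cite{Ger} or
\cite[Chapter 5]{Zwo}. Two cases treated in \cite{GT} are the following.

\begin{theo}[\cite{GT}]\label{t:scar}
If the support of each defect measure of $\{u_{\lambda_j}\}$ is a finite union of
closed geodesics, then
$\|u_{\lambda_j}\|_{L^\infty}=o\big(\lambda_j^{\frac{n-1}{2}}\big)$.
\end{theo}

\begin{theo}[\cite{GT}]\label{t:QE}
If Liouville measure is the only defect measure of $\{u_{\lambda_j}\}$, then
$\|u_{\lambda_j}\|_{L^\infty}=o\big(\lambda_j^{\frac{n-1}{2}}\big)$.
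\end{theo}

For the general statement, let $G_t$ be the geodesic flow on $S^*M$, let $\Hn$ be
$n$-dimensional Hausdorff measure for the Sasaki metric, and put
\[
\Lambda_{x,T}:=\bigcup_{|t|\leq T}G_t(S^*_xM),\qquad
\mu|_{\Lambda_{x,T}}:=\mu(\,\cdot\,\cap\Lambda_{x,T}).
\]

\begin{defn}
The sequence $\{u_{\lambda_j}\}$ is \emph{admissible at $x$} if each of its defect
measures $\mu$ satisfies
\[
\Hn\big(\supp\mu|_{\Lambda_{x,T}}\big)=0
\]
for some $T>0$, which may depend on $\mu$ and $x$. It is \emph{admissible} if this
is so at all points of $M$.
\end{defn}

The main theorem of \cite{GT} is then as follows.

\begin{theo}[{\cite[Theorem 3]{GT}}]\label{t:main}
Every admissible sequence of solutions of \eqref{e:eig} satisfies
\[
\|u_{\lambda_j}\|_{L^\infty}=o\big(\lambda_j^{\frac{n-1}{2}}\big).
\]
\end{theo}

Since $1<n<2n-1$, closed geodesics are $\Hn$-null and $\Lambda_{x,T}$ is Liouville
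null. Thus Theorem~\ref{t:main} contains Theorems~\ref{t:scar} and~\ref{t:QE}.

The idea of our proof is to take a weak $L^2$ limit $f$ of
$e^{i\lambda r}u_\lambda$, where $r$ is the distance from $x$. Green's formula
shows that $\lambda^{\frac{1-n}{2}}u_\lambda(x)$ tends to the integral of $f$
against a fixed function supported near $x$. Applying powers of
$\frac12(1+i\lambda^{-1}\partial_r)$ to $u_\lambda$ shows that, near $x$, the
measure $|f|^2dy$ is dominated by the projection of $\mu|_{\Lambda_{x,T}}$ to $M$.
For an admissible sequence this projection is carried by a set of volume zero.
Hence $f=0$ near $x$.

\subsection{Relation with previous results}

Conditions on the geodesic flow which rule out saturation of \eqref{e:sup} were
found in \cite{SZ,STZ}. Theorem~\ref{t:QE} was also proved by Hezari and by Sogge
\cite{Sog16}; see \cite[\S1.1]{GT}.

The proof of Theorem~\ref{t:main} in \cite{GT} reproduces $u_\lambda$ by a
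smoothed spectral projector. It localizes to the flow out by Egorov's theorem and
wave front sets, computes the kernel by a parametrix for the propagator and
stationary phase, and then covers the support of the measure by small balls.
Galkowski \cite{Gal} weakened the hypothesis to mutual singularity with $\Hn$,
made the bound quantitative, and treated quasimodes of general operators. His proof
rests on the method of Koch, Tataru and Zworski \cite{KTZ} and a decomposition into
tubes around bicharacteristics; he also sketches a proof by the spectral projector
in the singular case. Canzani and Galkowski \cite{CG19,CG21} developed the tube
method further, obtaining bounds for averages over submanifolds and logarithmic
gains.

From \cite{GT} we keep the reduction to a local statement, and the plan of writing
$u_\lambda(x)$ as an integral with phase $r$. The remaining steps are replaced by
two short lemmas. Their only non-elementary inputs are the asymptotics of a Hankel
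function and, at one point, the principal symbol calculus needed to apply
\eqref{e:defect} to a differential operator. In particular, the proof of
Theorem~\ref{t:main} assumes neither the invariance of $\mu$ nor the bound
\eqref{e:sup}, which is proved along the way. We do not consider the Schr\"odinger
operators of \cite[\S5]{GT} or the general operators of \cite{Gal}.

Both lemmas have classical antecedents. The test function in Lemma~\ref{l:green} is
a crude form of the first term of Hadamard's parametrix for the resolvent, which
was applied to eigenfunction bounds in \cite{Ava,Sog88}. Other stationary proofs of
\eqref{e:sup} are in \cite[\S2.4]{Gri}, for flat metrics, and in \cite{CT}.
Lemma~\ref{l:weak} is a version, with a phase, of the fact that the Wigner measure
of a sequence with weak limit $f$ dominates $|f|^2dy\otimes\delta_{\eta=0}$
\cite{LP}. It is closely related to the asymptotic orthogonality of sequences with
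mutually singular Wigner measures \cite{GMMP}. Our contribution is to observe that
these two ideas suffice, and to give direct proofs of the forms that are needed.

\section{A local version of Theorem~\ref{t:main}}

We set $h=\lambda_j^{-1}$, write $u_h$ for $u_{\lambda_j}$, and abbreviate
\[
m:=\tfrac{n-1}{2}.
\]
Let $dy$ be the Riemannian volume, $r_z(y)$ the distance from $z$ to $y$, and
$\pi:S^*M\to M$ the projection. We state the local result under the weaker
hypothesis of \cite{Gal}, since the proof is the same.

\begin{theo}\label{t:local}
Let $x\in M$. Suppose that for each defect measure $\mu$ of $\{u_h\}$ there are
$T>0$ and a Borel set $\Gamma\subset S^*M$ with
\begin{equation}\label{e:sing}
\Hn(\Gamma)=0,\qquad \mu(\Lambda_{x,T}\setminus\Gamma)=0 .
\end{equation}
Then $h^mu_h(x_h)\to0$ whenever $x_h\to x$. Equivalently,
$\|u_h\|_{L^\infty(B(x,\rho(h)))}=o(h^{-m})$ whenever $\rho(h)\to0$.
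\end{theo}

A sequence admissible at $x$ satisfies \eqref{e:sing} with
$\Gamma=\supp\mu|_{\Lambda_{x,T}}$, so this includes \cite[Theorem 4]{GT}.

\begin{proof}[Proof of Theorem~\ref{t:main}, given Theorem~\ref{t:local}]
Let $x_h$ be a maximum point of $|u_h|$. Any subsequence has a further subsequence
along which $x_h$ converges. Along it, $h^m\|u_h\|_{L^\infty}\to0$ by
Theorem~\ref{t:local}.
\end{proof}

\section{Proof of Theorem~\ref{t:local}}

Let $0<\delta<\inj(M)$, and let $\chi\in C_c^\infty((-\delta,\delta))$ equal $1$
near $0$. Constants in this section may depend on $M$, $g$, $\delta$ and $\chi$,
but not on $h$ or on the point $z$.

\subsection{Green's formula}

In geodesic polar coordinates about $z\in M$, with $r=r_z\leq\delta$, we have
\begin{equation}\label{e:polar}
dy=r^{n-1}\Theta\,dr\,d\omega,\qquad
\Delta_g r=\frac{n-1}{r}+b_z,\qquad b_z=\partial_r\log\Theta=O(r),
\end{equation}
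because $\Theta=1+O(r^2)$ is smooth in normal coordinates.

The outgoing fundamental solution of $-\Delta-1$ on $\R^n$ has the radial profile
$\Phi(s)=\frac i4(2\pi s)^{1-\frac n2}H^{(1)}_{\frac n2-1}(s)$. We use only the
following standard properties \cite[\S\S10.2, 10.6, 10.7, 10.17]{DLMF}:
\begin{gather}
\Phi''+\tfrac{n-1}{s}\Phi'+\Phi=0\qquad(s>0),\label{e:ode}\\
s^{n-1}\Phi(s)\to0,\qquad s^{n-1}\Phi'(s)\to-|S^{n-1}|^{-1}
\qquad(s\to0),\label{e:zero}\\
\Phi(s)=O(s^{-m}),\qquad \Phi'(s)=c_ns^{-m}e^{is}+O(s^{-m-1})
\qquad(s\geq1).\label{e:infty}
\end{gather}
Here $c_n$ is a constant with $|c_n|=\frac12(2\pi)^{-m}$.

Define functions supported in $B(z,\delta)$, and independent of $h$, by
\[
\beta_z:=2\chi'(r_z)+\chi(r_z)b_z,\qquad a_z:=c_nr_z^{-m}\beta_z .
\]
Then $\beta_z=O(r_z)$, so $\int_{B(z,\e)}|a_z|^2dy=O(\e^3)$. Since $a_z(y)$ is
jointly continuous for $y\neq z$, it follows that $z\mapsto a_z$ is continuous from
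$M$ to $L^2(M)$.

\begin{lem}\label{l:green}
Uniformly for $z\in M$,
\[
h^mu_h(z)=\int_M a_z\,e^{ir_z/h}u_h\,dy+O(h).
\]
\end{lem}

\begin{proof}
Write $r=r_z$ and let $w=h^{2-n}\chi(r)\Phi(r/h)$. By \eqref{e:polar} and
\eqref{e:ode}, away from $z$,
\[
K:=(\Delta_g+h^{-2})w
=h^{1-n}\beta_z\,\Phi'(r/h)+h^{2-n}\Phi(r/h)\,\Delta_g[\chi(r)] .
\]
Since $(\Delta_g+h^{-2})u_h=0$, Green's formula and \eqref{e:zero} give
\begin{equation}\label{e:green}
\int_{r>\e}Ku_h\,dy=\int_{r=\e}(w\,\partial_ru_h-u_h\,\partial_rw)\,dS
\longrightarrow u_h(z)\qquad(\e\to0).
\end{equation}
Where $r\geq h$, \eqref{e:infty} and $\beta_z=O(r)$ show that
$h^mK=a_ze^{ir/h}+O(hr^{-m})$. Where $r<h$, we have $a_z=O(hr^{-m})$. There also
$\chi(r)=1$ once $h$ is small, so $K=O(r^{2-n})$ by \eqref{e:zero}. Altogether,
\[
\big|h^mK-a_ze^{ir/h}\big|\leq Ch\,r^{-m}\mathbf 1_{r<\delta}
+Ch^m r^{2-n}\mathbf 1_{r<h}.
\]
By \eqref{e:polar}, $r^{-m}\mathbf 1_{r<\delta}$ has $L^2$ norm $O(1)$, and
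$r^{2-n}\mathbf 1_{r<h}$ has $L^1$ norm $O(h^2)$. With
$N_h:=h^m\|u_h\|_{L^\infty}<\infty$, we obtain from \eqref{e:green}
\begin{equation}\label{e:absorb}
\Big|h^mu_h(z)-\int_M a_z\,e^{ir/h}u_h\,dy\Big|\leq Ch+Ch^2N_h .
\end{equation}
The integral is bounded by $\|a_z\|_{L^2}\leq C$, so taking the supremum over $z$
gives $N_h\leq C+Ch^2N_h$. Hence $N_h=O(1)$, which is \eqref{e:sup}, and the lemma
follows from \eqref{e:absorb}.
\end{proof}

\subsection{Weak limits and the flow out}

Let $U:=\{0<r_x<\delta\}$ and let
\[
L:=\{(y,-dr_x(y)):y\in U\}=\bigcup_{0<t<\delta}G_{-t}(S^*_xM)
\subset\Lambda_{x,\delta}
\]
be the set of unit covectors over $U$ which point towards $x$.

\begin{lem}\label{l:weak}
Suppose that \eqref{e:defect} holds, that $x_h\to x$, and that
$f_h:=e^{ir_{x_h}/h}u_h$ converges weakly in $L^2(M)$ to $f$. Then, for every Borel
set $E\subset U$,
\[
\int_E|f|^2dy\leq\mu\big(L\cap\pi^{-1}(E)\big).
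\]
\end{lem}

\begin{proof}
Let $\partial_r=\nabla r_x$ be the unit radial vector field on $U$, and put
\[
R_h:=\tfrac12(1+ih\partial_r),\qquad
p(y,\eta):=\tfrac12\big(1-\eta(\partial_r)\big).
\]
On $S^*U$ we have $0\leq p\leq1$, with $p=1$ exactly on $L$.

Fix a real $\psi\in C_c^\infty(U)$ and an integer $k\geq1$. Recall that
$(-\Delta_g)^{-1/2}$, taken to be zero on $\ker\Delta_g$, is a classical
pseudodifferential operator with principal symbol $|\eta|_g^{-1}$ \cite{See}. As
$hu_h=(-\Delta_g)^{-1/2}u_h$, we have $\psi R_h^ku_h=Au_h$, where
\[
A=2^{-k}\sum_{l=0}^k\binom kl\psi\,(i\partial_r)^l(-\Delta_g)^{-l/2}
\]
has order zero and principal symbol $\psi p^k$ on $S^*M$. So \eqref{e:defect},
applied to $A^*A$, gives
\begin{equation}\label{e:norm}
\|\psi R_h^ku_h\|_{L^2}^2\to\int\psi^2p^{2k}\,d\mu .
\end{equation}

On the other hand, by the product rule,
\[
e^{ir_{x_h}/h}\,\psi R_h^ku_h=\psi\,Q_h^kf_h,\qquad
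Q_h:=\tfrac12\big(1+(\partial_rr_{x_h})+ih\partial_r\big).
\]
On compact subsets of $U$ we have $r_{x_h}\to r_x$ in $C^\infty$, so the
coefficients of $Q_h$ converge in $C^\infty$ to those of the identity. Let $Q_h^t$
be the formal transpose. For $\theta\in C^\infty(M)$ we then have
$(Q_h^t)^k(\psi\theta)\to\psi\theta$ uniformly, and integration by parts gives
\[
\int\theta\,\psi\,Q_h^kf_h\,dy=\int f_h\,(Q_h^t)^k(\psi\theta)\,dy
\to\int\theta\,\psi f\,dy .
\]
Thus $\psi Q_h^kf_h$, which is bounded in $L^2$ by \eqref{e:norm}, converges weakly
to $\psi f$. By weak lower semicontinuity of the norm, and then dominated
convergence,
\[
\int\psi^2|f|^2dy\leq\int\psi^2p^{2k}\,d\mu
\;\xrightarrow[k\to\infty]{}\;\int_L\psi^2\,d\mu .
\]
Letting $\psi$ increase to $\mathbf 1_E$ proves the lemma for open $E$. The general
case follows by outer regularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
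It is enough to show that every subsequence has a further subsequence along which
$h^mu_h(x_h)\to0$. We may therefore assume that \eqref{e:defect} holds, and that the
unit vectors $f_h=e^{ir_{x_h}/h}u_h$ converge weakly in $L^2(M)$ to some $f$. Take
$T$ and $\Gamma$ as in \eqref{e:sing}, and choose $\delta<\min(T,\inj(M))$. Since
$a_{x_h}\to a_x$ in $L^2$, Lemma~\ref{l:green} gives
\begin{equation}\label{e:limit}
h^mu_h(x_h)\to\int_Ua_xf\,dy .
\end{equation}
The map $\pi$ is Lipschitz, so $\pi(\Gamma)$ lies in a Borel set $Z\subset M$ of
volume zero. By Lemma~\ref{l:weak},
\[
\int_U|f|^2dy=\int_{U\setminus Z}|f|^2dy
\leq\mu(\Lambda_{x,T}\setminus\Gamma)=0 .
\]
Hence the limit in \eqref{e:limit} is zero.
\end{proof}

This completes the proof of Theorems~\ref{t:scar}--\ref{t:local}. Nothing below is
needed for them.

\begin{rem}
The proof also covers the compactly microlocalized quasimodes mentioned in
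\cite{GT}, with $\mu$ a semiclassical defect measure. For these,
$e_h:=(\Delta_g+h^{-2})u_h$ is $o(h^{-1})$ in $L^2$, and hence $o(h^{-1-n/2})$ in
$L^\infty$ by Sobolev embedding. Green's formula acquires the term
$h^m\int we_h\,dy$. This is $o(1)$, because $h^mw=O(hr^{-m})$ for $r\geq h$ and
$\int_{r<h}|w|\,dy=O(h^2)$. So Lemma~\ref{l:green} holds with error $o(1)$. In
Lemma~\ref{l:weak} the equation was used only for \eqref{e:norm}, which holds for
any compactly microlocalized sequence with semiclassical defect measure $\mu$.
\end{rem}

\section{A quantitative bound and the example of zonal harmonics}

We now use the standard fact that $\mu$ is invariant under $G_t$
\cite[Chapter 5]{Zwo}. The map $(t,\xi)\mapsto G_{-t}(x,\xi)$ is injective on
$(0,\inj(M))\times S_x^*M$. In these coordinates, the restriction of $\mu$ to its
image is invariant under translation in $t$. It therefore equals $dt\otimes\nu$ for
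a finite measure $\nu$ on $S^*_xM$. Let $F\,d\xi$ be the absolutely continuous part
of $\nu$ with respect to the Euclidean surface measure $d\xi$.

\begin{theo}\label{t:sharp}
If \eqref{e:defect} holds and $x_h\to x$, then
\begin{equation}\label{e:sharp}
\limsup_{h\to0}h^{\frac{n-1}{2}}|u_h(x_h)|
\leq(2\pi)^{\frac{1-n}{2}}\int_{S^*_xM}\sqrt F\,d\xi .
\end{equation}
\end{theo}

With an unspecified dimensional constant, this is the case of Laplace
eigenfunctions in \cite[Theorem 2]{Gal}. The constant in \eqref{e:sharp} matches
the lower bound for quasimodes in \cite[Theorem 3]{Gal}. By Cauchy--Schwarz the
right side is at most $C|\supp\nu|^{1/2}$, so \eqref{e:sharp} also contains the
quantitative estimate of \cite{GT}.

\begin{proof}
Pass to a subsequence which realizes the upper limit and along which $f_h$
converges weakly to some $f$. Then \eqref{e:limit} holds for every choice of
$\delta<\inj(M)$ and $\chi$, since its proof used only Lemma~\ref{l:green}. In the
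polar coordinates $y=\pi G_{-r}(x,\xi)$, Lemma~\ref{l:weak} says that
$|f|^2r^{n-1}\Theta\,dr\,d\xi\leq dr\,d\nu$. Taking absolutely continuous parts, we
find $|f|^2r^{n-1}\Theta\leq F$ almost everywhere. Choose $\chi$ nonincreasing on
$[0,\delta)$, so that $\int_0^\delta|\chi'|\,dr=1$. Then, by \eqref{e:polar},
\begin{align*}
\int_U|a_xf|\,dy
&\leq|c_n|\int_{S^*_xM}\int_0^\delta\big(2|\chi'|+|b_x|\big)\,
\Theta^{1/2}\sqrt F\,dr\,d\xi\\
&=\big(2|c_n|+O(\delta^2)\big)\int_{S^*_xM}\sqrt F\,d\xi ,
\end{align*}
where the implied constant depends only on $(M,g)$ for small $\delta$. Let
$\delta\to0$, and recall that $2|c_n|=(2\pi)^{-m}$.
\end{proof}

Equality holds in \eqref{e:sharp} for the normalized zonal harmonics $Z_k$ with
pole $x$ on the round sphere $S^n$. Indeed, $\lambda_k\sim k$ and
$|Z_k(x)|^2=d_k/|S^n|$, where $d_k\sim2k^{n-1}/(n-1)!$ is the dimension of the
eigenspace. Since $|S^n|\,|S^{n-1}|=2(2\pi)^n/(n-1)!$, the left side of
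\eqref{e:sharp}, with $x_h=x$, equals
\[
(2\pi)^{-n/2}|S^{n-1}|^{1/2}.
\]
On the sphere, $(t,\xi)\mapsto G_{-t}(x,\xi)$ is injective on
$[0,2\pi)\times S^*_xS^n$. Hence any defect measure of $\{Z_k\}$ satisfies
$2\pi\,\nu(S^*_xS^n)\leq1$, and by Cauchy--Schwarz the right side of
\eqref{e:sharp} is at most the same number. The constant in Theorem~\ref{t:sharp}
is therefore optimal in every dimension.

\begin{thebibliography}{GMMP97}

\bibitem[Ava56]{Ava}
V.~G. Avakumovi\'c, \emph{\"Uber die Eigenfunktionen auf geschlossenen
Riemannschen Mannigfaltigkeiten}, Math. Z. \textbf{65} (1956), 327--344.

\bibitem[CG19]{CG19}
Y.~Canzani and J.~Galkowski, \emph{On the growth of eigenfunction averages:
microlocalization and geometry}, Duke Math. J. \textbf{168} (2019), 2991--3055.

\bibitem[CG21]{CG21}
Y.~Canzani and J.~Galkowski, \emph{Eigenfunction concentration via geodesic beams},
J. Reine Angew. Math. \textbf{775} (2021), 197--257.

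\bibitem[CT24]{CT}
H.~Christianson and J.~A. Toth, \emph{Small-scale mass estimates for Laplace
eigenfunctions on compact $C^2$ manifolds with boundary}, preprint, 2024.

\bibitem[DLMF]{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, Chapter 10,
\url{https://dlmf.nist.gov/10}.

\bibitem[Gal19]{Gal}
J.~Galkowski, \emph{Defect measures of eigenfunctions with maximal $L^\infty$
growth}, Ann. Inst. Fourier \textbf{69} (2019), 1757--1798. Theorem numbers refer
to arXiv:1704.01452.

\bibitem[GT18]{GT}
J.~Galkowski and J.~A. Toth, \emph{Eigenfunction scarring and improvements in
$L^\infty$ bounds}, Anal. PDE \textbf{11} (2018), 801--812. Theorem numbers refer
to arXiv:1703.10248.

\bibitem[G\'er91]{Ger}
P.~G\'erard, \emph{Microlocal defect measures}, Comm. Partial Differential
Equations \textbf{16} (1991), 1761--1794.

\bibitem[GMMP97]{GMMP}
P.~G\'erard, P.~A. Markowich, N.~J. Mauser and F.~Poupaud, \emph{Homogenization
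limits and Wigner transforms}, Comm. Pure Appl. Math. \textbf{50} (1997), 323--379.

\bibitem[Gri02]{Gri}
D.~Grieser, \emph{Uniform bounds for eigenfunctions of the Laplacian on manifolds
with boundary}, Comm. Partial Differential Equations \textbf{27} (2002),
1283--1299.

\bibitem[H\"or68]{Hor}
L.~H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math.
\textbf{121} (1968), 193--218.

\bibitem[KTZ07]{KTZ}
H.~Koch, D.~Tataru and M.~Zworski, \emph{Semiclassical $L^p$ estimates}, Ann. Henri
Poincar\'e \textbf{8} (2007), 885--916.

\bibitem[Lev52]{Lev}
B.~M. Levitan, \emph{On the asymptotic behavior of the spectral function of a
self-adjoint differential equation of the second order}, Izv. Akad. Nauk SSSR Ser.
Mat. \textbf{16} (1952), 325--352.

\bibitem[LP93]{LP}
P.-L. Lions and T.~Paul, \emph{Sur les mesures de Wigner}, Rev. Mat. Iberoam.
\textbf{9} (1993), 553--618.

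\bibitem[See67]{See}
R.~T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure
Math. \textbf{10}, Amer. Math. Soc., 1967, 288--307.

\bibitem[Sog88]{Sog88}
C.~D. Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order
elliptic operators on compact manifolds}, J. Funct. Anal. \textbf{77} (1988),
123--138.

\bibitem[Sog16]{Sog16}
C.~D. Sogge, \emph{Localized $L^p$-estimates of eigenfunctions: a note on an
article of Hezari and Rivi\`ere}, Adv. Math. \textbf{289} (2016), 384--396.

\bibitem[STZ11]{STZ}
C.~D. Sogge, J.~A. Toth and S.~Zelditch, \emph{About the blowup of quasimodes on
Riemannian manifolds}, J. Geom. Anal. \textbf{21} (2011), 150--173.

\bibitem[SZ02]{SZ}
C.~D. Sogge and S.~Zelditch, \emph{Riemannian manifolds with maximal eigenfunction
growth}, Duke Math. J. \textbf{114} (2002), 387--437.

\bibitem[Zwo12]{Zwo}
M.~Zworski, \emph{Semiclassical Analysis}, Grad. Stud. Math. \textbf{138}, Amer.
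Math. Soc., 2012.

\end{thebibliography}

\end{document}
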